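\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\hA}{\widehat{\mathbb A}}
\newcommand{\hB}{\widehat{\mathbb B}}
\newcommand{\ot}{\otimes}
\newcommand{\bs}{\backslash}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\runin}[1]{\medskip\textit{\textbf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
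\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title[Grothendieck--Verdier categories and bimodules]{Grothendieck--Verdier categories are categories of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that bimodules are the universal example of Grothendieck--Verdier duality. Every small linear closed monoidal category is equivalent, with its tensor product and both internal homs, to a full subcategory of the bimodules over an algebra with enough idempotents. For a Grothendieck--Verdier category with finite-dimensional hom spaces, the algebra and the bimodules can be taken locally finite-dimensional, and the dualizing object to be the linear dual of the regular bimodule, twisted by an automorphism. The abstract duality thus becomes the duality of vector spaces. Every Grothendieck--Verdier functor between such categories becomes a restriction of scalars.

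We then prove a reconstruction theorem: a finite Grothendieck--Verdier category is the module category of a flat Hopf algebroid if and only if the tensor product of any two projective objects is projective. This covers all finite semisimple Grothendieck--Verdier categories, rigid or not. Further consequences are a converse to Demirdilek's lifting theorem and the full completeness of the bimodule semantics of the Lambek calculus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite-dimensional bimodules over a finite-dimensional algebra $R$ form a monoidal category that is usually not rigid. Every bimodule $M$ nevertheless has a dual, the vector space $M^*$, and this dual is the internal hom from $M$ into the bimodule $R^*$; see \cite[\S2]{FSSW}. We show that this elementary duality is universal.

\runin{Grothendieck--Verdier categories.}
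A \emph{Grothendieck--Verdier (GV) category}, or $*$-autonomous category, is a closed monoidal category with an object $K$ such that taking internal homs into $K$ is an antiequivalence \cite{Barr,BD}. Demirdilek \cite{De} introduced GV-functors and proved that GV-duality lifts along conservative lax monoidal functors with a Frobenius form. This produces GV-structures on categories of bimodules and, extending a theorem of Allen \cite{Al}, on categories of modules over Hopf algebroids. Many GV-categories are not given in this way. Examples are module categories of vertex operator algebras \cite{ALSW} and the syntactic categories of linear logic. This raises the problem of a converse.

\runin{Question.}
Is every GV-category a category of bimodules, with its duality given by linear duality? Which finite GV-categories are module categories of Hopf algebroids?

\medskip
We work over a field $k$, with algebras $R=\bigoplus_{a,b}1_aR1_b$ that have enough idempotents but need not have a unit. An algebra or bimodule $M$ is \emph{locally finite} if all spaces $1_aM1_b$ are finite-dimensional. A monoidal functor is \emph{closed} if it preserves both internal homs.

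\runin{Representing closed categories.}
The first step does not involve duality.

\begin{thmA}[Theorem~\ref{thm:closed}]
Every small linear closed monoidal category admits a fully faithful, closed, strong monoidal functor to the category $\Bim(R)$ of bimodules over an algebra $R$ with enough idempotents.
\end{thmA}

\runin{Representing the duality.}
Our main result identifies the dualizing object. For an automorphism $\sigma$ of $R$, let $R^*_\sigma$ be the linear dual of $R$, with right action twisted by $\sigma$.

\begin{thmB}[Theorem~\ref{thm:GV}]
Let $(\cC,K)$ be a small linear GV-category with finite-dimensional hom spaces. There are a locally finite algebra $R$, an automorphism $\sigma$ of $R$, and a fully faithful, closed, strong monoidal functor
\[
U\colon\cC\longrightarrow\Bim(R)\qquad\text{with}\qquad UK\cong R^*_\sigma,
\]
whose values are locally finite. In particular, $U$ takes GV-duals to twisted linear duals.
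\end{thmB}

No rigidity, exactness or pivotality is assumed. The theorem extends to functors.

\begin{thmC}[Theorem~\ref{thm:functors}]
For suitable embeddings as in Theorem~B, a given GV-functor between such categories is restriction of scalars along an algebra homomorphism. Its Frobenius form is the transpose of this homomorphism.
\end{thmC}

\runin{Reconstruction.}
Fusion categories are module categories of weak Hopf algebras \cite{Ha,Sz1}, and finite tensor categories are module categories of Hopf algebroids \cite[\S7]{BLV}. Without rigidity we find the following criterion.

\begin{thmD}[Theorem~\ref{thm:Hopf}]
A finite GV-category is the module category of a flat Hopf algebroid if and only if the tensor product of any two projective objects is projective. In this case the base $R$ can be chosen locally finite, with $K$ a module structure on $R^*_\sigma$.

A flat Hopf algebroid with finite-dimensional base exists if and only if all projective objects are rigid.
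\end{thmD}

The last statement shows that infinite-dimensional bases are unavoidable here, already for a semisimple category with two simple objects (Example~\ref{ex:nil}). We do not decide which GV-categories come from \emph{non-flat} Hopf algebroids over a finite-dimensional base.

\runin{Earlier work and method.}
Bimodules are Lambek's basic example of a closed monoidal category \cite{La}. The closest embedding theorem is due to Ph\`ung H\^o Hai \cite[Thms.~3.2, 3.3]{Hai}. It gives a faithful, right exact, monoidal functor from a small abelian monoidal category with exact tensor product to bimodules, which is exact in the rigid case. It asserts neither fullness nor closedness. Like the reconstruction theorems above, it rests on the action of the category on itself, and this action does not preserve internal homs in general. Szlach\'anyi \cite{Sz2} characterizes module categories of bialgebroids by the existence of a certain comonoid progenerator; the criterion of Theorem~D involves no such choice.

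Our proof of Theorem~A adjoins, step by step, idempotents that witness tensor products and internal homs. This idea goes back to the completeness proof of Andr\'eka and Mikul\'as for the relational semantics of the Lambek calculus \cite{AM}; see also \cite{Ku}. Their theorem concerns ordered semigroups. Here the witnesses have to respect morphisms, and we obtain them from an explicit formula, in the language of Wood's graded categories \cite{Wo}.

For Theorem~B we pass to a version of the repetitive algebra of Hughes and Waschb\"usch \cite{HW}, twisted by the double dual. The key point is that the two defining conditions of a witness are transposes of each other, so that witnesses survive this passage.

\runin{Outline.}
Section~\ref{sec:graded} introduces graded categories and witnesses. Section~\ref{sec:rep} proves Theorems~A, B and~C, and Section~\ref{sec:Hopf} proves Theorem~D. Section~\ref{sec:appl} contains the converse of the lifting theorem, the application to the Lambek calculus, and examples. The longer verifications are in Appendix~\ref{app}.

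\subsection{Notation and conventions}
\begin{itemize}
\item Unless stated otherwise, categories and functors are $k$-linear. They need not have direct sums. \emph{Hom-finite} means that all hom spaces are finite-dimensional. A \emph{finite} category is one equivalent to the finite-dimensional modules over a finite-dimensional algebra.
\item We suppress associators, unitors, and the constraints of strong monoidal functors.
\item Internal homs are written as in \cite{La}:
\[
\Hom(Y,Z/X)\cong\Hom(Y\ot X,Z),\qquad \Hom(Y,X\bs Z)\cong\Hom(X\ot Y,Z).
\]
Both counits are denoted by $\ev$. We identify $Z/1=Z=1\bs Z$.
\item A lax monoidal functor $U$ has \emph{comparators} $U(Z/X)\to UZ/UX$ and $U(X\bs Z)\to UX\bs UZ$, obtained by transposing the multiplication of $U$ followed by $U(\ev)$. It is \emph{closed} if they are all invertible.
\end{itemize}

\section{Graded categories}\label{sec:graded}

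\subsection{Grothendieck--Verdier categories}

A GV-category is a closed monoidal category $\cC$ with an object $K$ such that the adjoint contravariant functors $D=K/{-}$ and $D'={-}\bs K$ are inverse antiequivalences. A \emph{pairing} is a morphism $h\colon Y\ot Z\to K$. It is \emph{perfect} if its transpose $Y\to DZ$ is invertible, or equivalently if $Z\to D'Y$ is invertible. Every object occurs on either side of a perfect pairing.

\begin{definition}[{\cite[\S2.4]{De}}]
A \emph{GV-functor} $(\cC,K)\to(\cD,K')$ is a lax monoidal functor $(F,\varphi^2,\varphi^0)$ with a morphism $\upsilon\colon FK\to K'$, its \emph{Frobenius form}, such that $\upsilon\circ Fh\circ\varphi^2$ is perfect for every perfect pairing $h$.
\end{definition}

Taking $h=\ev$ shows that this is the condition in \cite{De} that $FD\to DF$ and $FD'\to D'F$ be invertible.

\begin{remark}[Rotation]\label{rem:rotation}
Put $G=D^2$. Applying $D$ to transposes gives bijections
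\[
\rho_Y\colon\Hom(W\ot Y,K)\cong\Hom(W,DY)\cong\Hom(GY,DW)\cong\Hom(GY\ot W,K).
\]
They are natural in $W$ and $Y$ and preserve perfect pairings. By Yoneda's lemma, there are unique isomorphisms $G(Y\ot Y')\cong GY\ot GY'$ and $G1\cong1$ under which
\begin{equation}\label{eq:rot}
\rho_{Y\ot Y'}=\rho_Y\circ\rho_{Y'},\qquad \rho_1=\id.
\end{equation}
They make $G$ a monoidal autoequivalence \cite[Prop.~5.2]{BD}.

We fix monoidal autoequivalences $G^n$ for $n\in\mathbb Z$, with $G^0=\id$ and with monoidal isomorphisms $G^{n+1}\cong G\circ G^n$, which we suppress. The morphism $\kappa=\rho_K(\id_K)\colon GK\to K$ is invertible. As $G$ is fully faithful, the rules $\kappa_0=\id$ and $\kappa_{n+1}=\kappa\circ G\kappa_n$ define isomorphisms $\kappa_n\colon G^nK\to K$ for all $n\in\mathbb Z$.
\end{remark}

\subsection{Bimodules}

An \emph{algebra with enough idempotents} is an associative algebra $R$ with a family of orthogonal idempotents $1_a$ such that $R=\bigoplus_{a,b}1_aR1_b$. Its bimodules are required to satisfy $M=\bigoplus_{a,b}M(a,b)$, where $M(a,b)=1_aM1_b$. They form a closed monoidal category $(\Bim(R),\ot_R,R)$, in which limits and colimits are computed in each component $(a,b)$. The internal homs are
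\[
(N/M)(c,a)=\Hom_R(1_aM,1_cN),\qquad (M\bs N)(a,c)=\Hom_R(M1_a,N1_c),
\]
formed with right and left module maps, respectively.

The \emph{linear dual} of $M$ is the bimodule with components $M^*(a,b)=M(b,a)^*$. Let $\sigma$ be an automorphism of $R$ that permutes the $1_a$. We write $R^*_\sigma$ for $R^*$ with the right action $\lambda\cdot r=\lambda\,\sigma(r)$. By the tensor-hom adjunction, $R^*_\sigma/M$ and $M\bs R^*_\sigma$ are both $M^*$, with one action twisted by a power of $\sigma$.

\subsection{Graded categories}

From now on, $\cC$ is a small closed monoidal category.

\begin{definition}[Cf.~\cite{Wo}]
A \emph{$\cC$-graded category} $\bA$ consists of a set of \emph{vertices}, a functor $Z\mapsto\bA_Z(a,b)$ from $\cC$ to vector spaces for each pair of vertices, and products
\[
\bA_Y(a,b)\ot_k\bA_Z(b,c)\longrightarrow\bA_{Y\ot Z}(a,c),\qquad u\ot v\longmapsto uv.
\]
The products are required to be natural in $Y$ and $Z$ and associative, with units $1_a\in\bA_1(a,a)$. We call $\bA$ \emph{locally finite} if all $\bA_Z(a,b)$ are finite-dimensional.
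\end{definition}

We write $f_*$ for the action of a morphism $f$ of $\cC$. Every subset of vertices spans a \emph{full} graded subcategory. Reversing all products gives a graded category $\bA^{\mathrm{op}}$ over the reversed monoidal category $\cC^{\mathrm{rev}}$.

\begin{remark}[The associated functor]
A graded category determines an algebra with enough idempotents and a functor to its bimodules,
\[
R=\bigoplus_{a,b}\bA_1(a,b),\qquad U\colon\cC\longrightarrow\Bim(R),\qquad UZ=\bigoplus_{a,b}\bA_Z(a,b).
\]
The products make $U$ lax monoidal, with $U1=R$. Its first comparator sends $w\in\bA_{Z/X}(c,a)$ to the module map $u\mapsto\ev_*(wu)$.
\end{remark}

\begin{definition}\label{def:witness}
Let $a$ be a vertex, $X\in\cC$, and $E$ a set of vertices. A \emph{right witness} for $(a,X)$ over $E$ is a vertex $b$ with an element $x\in\bA_X(a,b)$ such that the maps
\begin{align}
\bA_Z(b,c)&\longrightarrow\bA_{X\ot Z}(a,c), & v&\longmapsto xv,\tag{W1}\label{W1}\\
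\bA_{Z/X}(c,a)&\longrightarrow\bA_Z(c,b), & w&\longmapsto\ev_*(wx),\tag{W2}\label{W2}
\end{align}
are bijective for all $c\in E$ and $Z\in\cC$. A \emph{left witness} is a right witness in $\bA^{\mathrm{op}}$. The object $X$ is \emph{witnessed} in $\bA$ if, for every vertex $a$ and every finite set $E$, the pair $(a,X)$ has a right and a left witness over $E$.
\end{definition}

Being witnessed depends only on the isomorphism class of $X$. The next lemma is proved in Appendix~\ref{app:witness}.

\begin{lemma}\label{lem:witness}
Let $X$ be witnessed in $\bA$. Then $UX$ is flat as a left and as a right $R$-module, and for all $Z\in\cC$ the canonical maps
\[
UX\ot_RUZ\to U(X\ot Z),\qquad U(Z/X)\to UZ/UX,\qquad U(X\bs Z)\to UX\bs UZ
\]
are invertible.
\end{lemma}

\begin{definition}
A \emph{central family} of degree $Z$ consists of elements $f_a\in\bA_Z(a,a)$, one for each vertex, with $f_ar=rf_b$ for all $r\in R(a,b)$. Each $\phi\colon1\to Z$ gives a central family $(\phi_*1_a)_a$. We say that $\bA$ has \emph{scalar center} if, for every $Z$, each central family of degree $Z$ arises from exactly one $\phi$.
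\end{definition}

\begin{definition}
A graded category is \emph{saturated} if it has scalar center and all objects of $\cC$ are witnessed in it.
\end{definition}

\begin{corollary}\label{cor:saturated}
If $\bA$ is saturated, then $U$ is fully faithful, closed and strong monoidal.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:witness}, $U$ is closed and strong monoidal. Central families of degree $Z$ are the same as bimodule maps $R\to UZ$. Hence the map induced by $U$ on hom spaces is the composite of bijections
\[
\Hom(X,Y)\cong\Hom(1,Y/X)\cong\Hom(R,U(Y/X))\cong\Hom(R,UY/UX)\cong\Hom(UX,UY).\qedhere
\]
\end{proof}

\section{Representation theorems}\label{sec:rep}

\subsection{Closed monoidal categories}

We enlarge a given graded category $\bA$ in two ways. The first creates witnesses.

\begin{construction}[Translates]\label{con:translate}
Let $\Sigma$ be a set of objects of $\cC$ containing $1$. The vertices of $\bA^+$ are the pairs $(a,X)$, with $a$ a vertex of $\bA$ and $X\in\Sigma$. Put
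\begin{equation}\label{eq:translate}
\bA^+_Z\big((a,X),(c,Y)\big)=\bA_{(X\ot Z)/Y}(a,c).
\end{equation}
The product is that of $\bA$, followed by $\mu_*$. Here
\[
\mu\colon\big((X\ot Z)/Y\big)\ot\big((Y\ot Z')/W\big)\longrightarrow(X\ot Z\ot Z')/W
\]
is the transpose of $(\ev\ot Z')\circ(\id\ot\ev)$. The unit at $(a,X)$ is $(\eta_X)_*1_a$, where $\eta_X\colon1\to X/X$ is the transpose of $\id_X$.

Applying the same construction to $\bA^{\mathrm{op}}$, and reversing products again, gives a graded category ${}^+\bA$. Its spaces are $\bA_{X\bs(Z\ot Y)}(a,c)$.
\end{construction}

The following lemma is proved in Appendix~\ref{app:translate}.

\begin{lemma}\label{lem:translate}
$\bA^+$ is a graded category. It contains $\bA$ as the full subcategory on the vertices $(a,1)$. For $X\in\Sigma$, the vertex $(a,X)$ carries a right witness for $(a,X)$ over the set of all vertices of $\bA$. Likewise, ${}^+\bA$ contains $\bA$ and provides left witnesses.
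\end{lemma}

The second enlargement removes unwanted central families.

\begin{construction}[Cones]\label{con:cone}
Suppose that $\bA$ has a vertex $o$ with $\bA_Z(o,o)=\Hom(1,Z)$, naturally in $Z$, and $1_o=\id_1$. For each vertex $c$ of $\bA$, adjoin a vertex $c^\sharp$ and put
\[
\bA^\sharp_Z(a,c^\sharp)=\bA_Z(a,c)\oplus\bA_Z(a,o),\qquad \bA^\sharp_Z(c^\sharp,c^\sharp)=\Hom(1,Z),
\]
for all vertices $a$ of $\bA$. All other new spaces are zero. Elements of $\bA$ multiply from the left on both summands. An element $\phi\in\Hom(1,Z)$ multiplies from the right on an element of degree $Y$ by $(Y\ot\phi)_*$. These products are associative because those of $\bA$ are associative and natural. So $\bA^\sharp$ is a graded category that contains $\bA$ as a full subcategory.
\end{construction}

\begin{proposition}\label{prop:saturation}
Every $\cC$-graded category $\bA^0$ is a full subcategory of a saturated one. If $\cC$ is Hom-finite and $\bA^0$ is locally finite, the latter can be chosen locally finite.
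\end{proposition}

\begin{proof}
Adjoin a vertex $o$ with spaces $\Hom(1,Z)$ at $(o,o)$, with product $\ot$, and with zero spaces between $o$ and the other vertices. Let $\Sigma$ contain $1$ and a representative of every isomorphism class. Apply the operations $(-)^+$, ${}^+(-)$ and $(-)^\sharp$ cyclically, countably many times, and let $\bA$ be the union. Each stage is a full subcategory of $\bA$. Each operation preserves local finiteness when $\cC$ is Hom-finite.

A finite set of vertices lies in some stage. So every object is witnessed in $\bA$, by Lemma~\ref{lem:translate}.

Let $f$ be a central family of degree $Z$, and let $c$ be a vertex. At some stage we adjoined $c^\sharp$. Put $\phi=f_{c^\sharp}\in\Hom(1,Z)$. Centrality with respect to $(1_c,0)\in R(c,c^\sharp)$ gives $f_c=\phi_*1_c$. Centrality with respect to $(0,1_o)\in R(o,c^\sharp)$ gives $f_o=\phi$. Hence $f_c=(f_o)_*1_c$ for all $c$. Finally, the family $(\phi_*1_a)_a$ determines $\phi$, which is its value at $o$.
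\end{proof}

\begin{theorem}\label{thm:closed}
Let $\cC$ be a small closed monoidal category. There are an algebra $R$ with enough idempotents and a fully faithful, closed, strong monoidal functor $U\colon\cC\to\Bim(R)$. Its values are flat on both sides. If $\cC$ is Hom-finite, then $R$ and all $UX$ can be chosen locally finite.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:saturation} to the empty graded category. Then use Corollary~\ref{cor:saturated} and Lemma~\ref{lem:witness}.
\end{proof}

\subsection{Grothendieck--Verdier categories}

In this subsection, $(\cC,K)$ is a small GV-category and $\bA$ is a locally finite $\cC$-graded category. We first describe the linear dual of $\bA$ and the two ways in which $\bA$ acts on it.

\begin{construction}[The dual]\label{con:dual}
Let $N_Z(a,c)$ be the space of families $\xi=(\xi_h)$ of linear forms $\xi_h\in\bA_W(c,a)^*$, indexed by all objects $W$ and all pairings $h\colon W\ot Z\to K$, such that
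\[
\xi_{h\circ(f\ot Z)}=\xi_h\circ f_*\qquad\text{for all }f\colon W'\to W.
\]
If $h$ is perfect, every pairing with $Z$ has the form $h\circ(f\ot Z)$ for a unique $f$. Therefore
\begin{equation}\label{eq:dual}
N_Z(a,c)\longrightarrow\bA_W(c,a)^*,\quad \xi\longmapsto\xi_h,\qquad\text{is bijective for perfect }h.
\end{equation}
The rule $(g_*\xi)_h=\xi_{h\circ(W\ot g)}$ makes $N_Z(a,c)$ a linear functor of $Z$.

For $u\in\bA_X(a',a)$ and $u'\in\bA_{GY}(c,c')$, define $u\xi\in N_{X\ot Z}(a',c)$ and $\xi u'\in N_{Z\ot Y}(a,c')$ by
\begin{equation}\label{eq:actions}
(u\xi)_h(v)=\xi_h(vu),\qquad(\xi u')_h(v)=\xi_{\rho_Yh}(u'v).
\end{equation}
In the first formula $h$ has source $W\ot X\ot Z$. In the second it has source $W\ot Z\ot Y$, so that $\rho_Yh$ has source $GY\ot W\ot Z$.
\end{construction}

\begin{construction}[The repetitive category]\label{con:hat}
The vertices of $\hA$ are the pairs $(a,n)$, with $a$ a vertex of $\bA$ and $n\in\mathbb Z$. We call $n$ the \emph{layer}, and for $p=(a,n)$ we write $p[1]=(a,n+1)$. Put
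\[
\hA_Z\big((a,n),(c,m)\big)=
\begin{cases}
\bA_{G^nZ}(a,c)&\text{if }m=n,\\
N_{G^nZ}(a,c)&\text{if }m=n+1,\\
0&\text{otherwise.}
\end{cases}
\]
The products are given by those of $\bA$ and by \eqref{eq:actions}. The product of two elements of $N$ is zero. For $p=(a,n)$, define a linear form
\[
t\colon\hA_K(p,p[1])=N_{G^nK}(a,a)\longrightarrow k,\qquad t(\omega)=\omega_{\kappa_n}(1_a),
\]
where $\kappa_n$ is read as a pairing $1\ot G^nK\to K$. Extend $t$ by zero to all other spaces $\hA_K(p,q)$.
\end{construction}

The next lemma is proved in Appendix~\ref{app:hat}.

\begin{lemma}\label{lem:perfect}
$\hA$ is a locally finite graded category. For every perfect pairing $h\colon Y\ot Z\to K$ and all vertices $p,q$, the bilinear form
\begin{equation}\label{eq:form}
\hA_Y(p,q)\times\hA_Z(q,p[1])\longrightarrow k,\qquad(u,u')\longmapsto t\big(h_*(uu')\big),
\end{equation}
is non-degenerate.
\end{lemma}

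Write $\widehat R$ and $\widehat U$ for the algebra and the functor associated with $\hA$.

\begin{lemma}\label{lem:nakayama}
There is an automorphism $\sigma$ of $\widehat R$, with $\sigma(1_{p[1]})=1_p$, such that
\[
\lambda\colon\widehat UK\longrightarrow\widehat R^*_\sigma,\qquad\lambda_\omega(r)=t(r\omega),
\]
is an isomorphism of bimodules.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:perfect} to the perfect pairings $1\ot K\to K$ and $K\ot1\to K$. It shows that both $\widehat R(p,q)$ and $\widehat R(p[1],q[1])$ are dual to $\hA_K(q,p[1])$. Hence $\lambda$ is bijective, and there is a unique linear bijection $\sigma$ with
\[
t(\omega r)=t(\sigma(r)\omega)\qquad\text{for all }r\in\widehat R,\ \omega\in\widehat UK.
\]
Clearly $\sigma(1_{p[1]})=1_p$. Also $t(\omega rs)=t(\sigma(s)\omega r)=t(\sigma(r)\sigma(s)\omega)$, so $\sigma$ is multiplicative. Finally, $\lambda_{s\omega}(r)=\lambda_\omega(rs)$ and $\lambda_{\omega s}(r)=\lambda_\omega(\sigma(s)r)$. These equations say that $\lambda$ is a bimodule map.
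\end{proof}

The following proposition is the central step.

\begin{proposition}\label{prop:survive}
If $G^nX$ is witnessed in $\bA$ for all $n\in\mathbb Z$, then $X$ is witnessed in $\hA$.
\end{proposition}

\begin{proof}
Let $x\in\bA_{G^nX}(a,b)$ be a right witness over a set $E$. Put $\hat a=(a,n)$ and $\hat b=(b,n)$, and regard $x$ as an element of $\hA_X(\hat a,\hat b)$. We show that it is a right witness over $E\times\mathbb Z$.

At vertices of layer $n$, conditions \eqref{W1} and \eqref{W2} hold by assumption, because the monoidal autoequivalence $G^n$ preserves internal homs. Condition \eqref{W1} is vacuous outside the layers $n$ and $n+1$. Condition \eqref{W2} is vacuous outside the layers $n-1$ and $n$.

Let $h\colon Y\ot Z\to K$ be perfect. Then
\[
h'=h\circ(\ev\ot Z)\colon(Y/X)\ot(X\ot Z)\longrightarrow K
\]
is perfect as well, since $\Hom(W,Y/X)\cong\Hom(W\ot X,Y)\cong\Hom(W\ot X\ot Z,K)$. For $w\in\hA_{Y/X}(p,\hat a)$ and $v\in\hA_Z(\hat b,p[1])$, associativity gives
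\[
t\big(h_*(\ev_*(wx)\,v)\big)=t\big(h'_*(w\,(xv))\big).
\]
By Lemma~\ref{lem:perfect}, the map \eqref{W2} for the vertex $p$ and the object $Y$ is therefore the transpose of the map \eqref{W1} for the vertex $p[1]$ and the object $Z$. So \eqref{W2} in layer $n$ implies \eqref{W1} in layer $n+1$, and \eqref{W1} in layer $n$ implies \eqref{W2} in layer $n-1$.

For a left witness $y\in\hA_X(\hat b,\hat a)$, the two maps in question are
\[
\hA_Y(p,\hat b)\longrightarrow\hA_{Y\ot X}(p,\hat a)\qquad\text{and}\qquad\hA_{X\bs Z}(\hat a,q)\longrightarrow\hA_Z(\hat b,q).
\]
Both are bijective in layer $n$. It remains to treat $p$ in layer $n-1$ and $q$ in layer $n+1$. For $q=p[1]$ the two maps are transposes, with respect to $h$ and the perfect pairing $h\circ(Y\ot\ev)$ of $Y\ot X$ with $X\bs Z$. This settles both remaining cases.
\end{proof}

\begin{proposition}\label{prop:hatsat}
If $\bA$ is saturated, then so is $\hA$.
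\end{proposition}

\begin{proof}
All objects are witnessed by Proposition~\ref{prop:survive}. Let $f$ be a central family of degree $Z$ in $\hA$. Its restriction to layer $n$ is a central family of degree $G^nZ$ in $\bA$. Since $\bA$ has scalar center and $G^n$ is fully faithful, there is a unique $\phi_n\colon1\to Z$ with $f_p=(\phi_n)_*1_p$ for all $p$ in layer $n$.

Put $\psi=\phi_n-\phi_{n+1}$, and let $p,q$ lie in layer $n$. Centrality gives $\psi_*r=0$ for all $r\in\hA_1(q,p[1])$. Under \eqref{eq:form}, the transpose of this zero map is
\[
(D\psi)_*\colon\hA_{DZ}(p,q)\longrightarrow\hA_{D1}(p,q).
\]
As $p$ and $q$ are arbitrary, $U(G^nD\psi)=0$. The functor $U$ is faithful by Corollary~\ref{cor:saturated}, so $\psi=0$. Thus all $\phi_n$ agree, and $\hA$ has scalar center.
\end{proof}

\begin{theorem}\label{thm:GV}
Let $(\cC,K)$ be a small Hom-finite GV-category. There are a locally finite algebra $R$, an automorphism $\sigma$ of $R$ permuting its idempotents $1_a$, and a fully faithful, closed, strong monoidal functor $U\colon\cC\to\Bim(R)$ with locally finite values and $UK\cong R^*_\sigma$.
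\end{theorem}

\begin{proof}
By Proposition~\ref{prop:saturation}, there is a locally finite saturated graded category $\bA$. Take the algebra and the functor associated with $\hA$. They have the stated properties by Proposition~\ref{prop:hatsat}, Corollary~\ref{cor:saturated} and Lemma~\ref{lem:nakayama}.
\end{proof}

\begin{remark}[The twist]
The automorphism cannot be dropped. For $\sigma=\id$ we would have $U(D^2X)\cong(UX)^{**}\cong UX$, and hence $D^2X\cong X$ for all $X$. This fails already in some rigid categories.
\end{remark}

\subsection{Grothendieck--Verdier functors}

Let $F\colon\cC\to\cD$ be lax monoidal, and let $\bB$ be a $\cD$-graded category. Its \emph{pullback} $F^*\bB$ has the same vertices and the spaces $(F^*\bB)_Z=\bB_{FZ}$. Its products are $\varphi^2_*(uv)$, and its units are $\varphi^0_*1_a$. GV-functors are compatible with Construction~\ref{con:hat}, as shown in Appendix~\ref{app:functor}:

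\begin{lemma}\label{lem:functor}
Let $(F,\upsilon)$ be a GV-functor and $\bB$ locally finite. There is an isomorphism of $\cC$-graded categories $F^*\hB\cong\widehat{F^*\bB}$ that is the identity on vertices. It identifies the form $t$ of $\widehat{F^*\bB}$ with $t'\circ\upsilon_*$, where $t'$ is the form of $\hB$.
\end{lemma}

Let $\iota\colon S\to R$ be a homomorphism that sends the idempotents $1_p$ of $S$ to distinct idempotents $1_a$ of $R$. \emph{Restriction of scalars} is the lax monoidal functor
\[
\Res_\iota\colon\Bim(R)\longrightarrow\Bim(S),\qquad M\longmapsto\bigoplus_{p,q}\iota(1_p)\,M\,\iota(1_q).
\]

\begin{theorem}\label{thm:functors}
Let $(F,\upsilon)\colon(\cC,K)\to(\cD,K')$ be a GV-functor between small Hom-finite GV-categories. The embeddings $U\colon\cC\to\Bim(R)$ and $V\colon\cD\to\Bim(S)$ of Theorem~\ref{thm:GV} can be chosen together with a homomorphism $\iota\colon S\to R$ and a monoidal natural isomorphism
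\[
V\circ F\;\cong\;\Res_\iota\circ\,U.
\]
Under these identifications, $V(\upsilon)$ is the map $\Res_\iota(R^*_\sigma)\to S^*_{\sigma'}$ given by precomposition with $\iota$.
\end{theorem}

\begin{proof}
Let $\bB$ be a locally finite saturated $\cD$-graded category. By Proposition~\ref{prop:saturation}, $F^*\bB$ is a full subcategory of a locally finite saturated $\cC$-graded category $\bA$. Let $(R,U)$ and $(S,V)$ be associated with $\hA$ and $\hB$.

Construction~\ref{con:hat} commutes with passing to full subcategories. By Lemma~\ref{lem:functor}, $F^*\hB$ is therefore a full subcategory of $\hA$. For vertices $p,q$ of $\hB$ we obtain
\[
(VFZ)(p,q)=\hB_{FZ}(p,q)\cong(UZ)(p,q),
\]
naturally in $Z$ and compatibly with products. Define $\iota$ on $S(p,q)=\hB_1(p,q)$ to be $\varphi^0_*$. The unit axioms of $F$ show that $\iota$ is a homomorphism and that the displayed isomorphisms are $S$-bilinear. This gives the monoidal isomorphism. Finally, for $s\in S$ and $\omega\in VFK$,
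\[
t'(s\cdot\upsilon_*\omega)=t'\big(\upsilon_*(\iota(s)\omega)\big)=t(\iota(s)\omega).
\]
In the notation of Lemma~\ref{lem:nakayama}, this reads $\lambda_{\upsilon_*\omega}=\lambda_\omega\circ\iota$.
\end{proof}

\begin{remark}[Lax monoidal functors]
Omitting the repetitive categories, the same argument shows that every lax monoidal functor between small closed monoidal categories is a restriction of scalars, for suitable embeddings as in Theorem~\ref{thm:closed}.
\end{remark}

\section{Reconstruction of Hopf algebroids}\label{sec:Hopf}

The functor of Theorem~\ref{thm:GV} has flat values. For an abelian category $\cC$, it can therefore be exact only if the tensor product of $\cC$ is exact. To reconstruct Hopf algebroids, we adjoin witnesses for projective objects only.

We use the description of Hopf algebroids as monads from \cite[\S7]{BLV} and \cite[\S4.2]{De}, allowing bases with enough idempotents. For a finite closed monoidal category $\cC\simeq\Lambda\text{-mod}$, the ind-completion $\Ind\cC\simeq\Lambda\text{-Mod}$ is closed monoidal, and the inclusion of $\cC$ preserves tensor products and internal homs.

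\begin{definition}
An \emph{$R$-bialgebroid} is a linear bimonad $T$ on $\Bim(R)$ that has a right adjoint. It is a \emph{Hopf algebroid} if it is a Hopf monad. It is \emph{flat} if its total algebra $T(R\ot_kR)$ is flat as a left and as a right $R$-module. We say that $T$ \emph{realizes} $\cC$ if the category of $T$-modules is monoidally equivalent to $\Ind\cC$.
\end{definition}

The free $T$-module on $R\ot_kR$ is a projective generator. So $T$ is flat if and only if every projective $T$-module is flat over $R$ on both sides. We need two published facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If a strong monoidal functor $U$ has a left adjoint $L$, then $UL$ is a bimonad and the comparison functor to $UL$-modules is strong monoidal \cite[Thm.~2.6]{BV}.
\item\label{H2} A bimonad on a closed monoidal category is a Hopf monad if and only if its category of modules is closed and its forgetful functor is closed \cite[Thm.~3.6]{BLV}.
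\end{enumerate}

The next two lemmas are proved in Appendix~\ref{app:Hopf}.

\begin{lemma}\label{lem:proj}
In a finite GV-category, the projective objects are closed under $\ot$ if and only if $P\ot{-}$ is exact for every projective $P$. In this case ${-}\ot P$, ${-}/P$ and $P\bs{-}$ are also exact.
\end{lemma}

\begin{lemma}\label{lem:monad}
Let $\cC$ be a finite closed monoidal category, and let $\bA$ be a locally finite graded category whose functor $U$ is exact and faithful. Suppose that the conclusions of Lemma~\ref{lem:witness} hold for all projective $X$. Then $\cC$ is realized by a flat Hopf algebroid over $R$ whose forgetful functor extends $U$. The objects of $\cC$ correspond to the locally finite modules.
\end{lemma}

\begin{theorem}\label{thm:Hopf}
For a finite GV-category $(\cC,K)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The tensor product of any two projective objects is projective.
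\item $\cC$ is realized by a flat bialgebroid.
\item $\cC$ is realized by a flat Hopf algebroid over a locally finite algebra $R$, in such a way that $\cC$ corresponds to the locally finite modules and $K$ has underlying bimodule $R^*_\sigma$ for an automorphism $\sigma$.
\end{enumerate}
Moreover, $\cC$ is realized by a flat Hopf algebroid over a finite-dimensional base if and only if every projective object has a left and a right dual.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Assume (ii), and let $U$ be the forgetful functor. For projective $P$, the functor $Z\mapsto U(P\ot Z)\cong UP\ot_RUZ$ is exact. As $U$ is exact and faithful, $P\ot{-}$ is exact. Lemma~\ref{lem:proj} gives (i).

Assume (i). Choose a projective generator $Q$ with an epimorphism $Q\to1$. Let $\bA^0$ have a single vertex, with
\[
\bA^0_Z=\Hom(Q,Q\ot Z),\qquad uv=(u\ot Z)\circ v\quad(u\in\bA^0_Y,\ v\in\bA^0_Z).
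\]
The functor $Z\mapsto\bA^0_Z$ is exact by Lemma~\ref{lem:proj}. It is faithful because $Q\ot Z$ surjects onto $Z$.

Let $\Sigma$ consist of $1$ and representatives of all projective objects. Apply $(-)^+$ and ${}^+(-)$ alternately to $\bA^0$, and let $\bA$ be the union. By Lemma~\ref{lem:translate}, every projective object is witnessed in $\bA$. For $X,Y\in\Sigma$, the functors $Z\mapsto(X\ot Z)/Y$ and $Z\mapsto X\bs(Z\ot Y)$ are exact by Lemma~\ref{lem:proj}. By induction, all functors $Z\mapsto\bA_Z(a,b)$ are exact with finite-dimensional values. By \eqref{eq:dual}, the same holds for $\hA$.

So $\widehat U$ is exact, and it is faithful because $\hA$ contains $\bA^0$. Each $G^n$ preserves projective objects. Hence these are witnessed in $\hA$, by Proposition~\ref{prop:survive}. Now Lemmas~\ref{lem:witness}, \ref{lem:monad} and~\ref{lem:nakayama} give (iii).

We turn to the last statement. Suppose that all projective objects have duals. Then (i) holds by Lemma~\ref{lem:proj}. We apply Lemma~\ref{lem:monad} directly to $\bA^0$, which has the finite-dimensional algebra $R=\End(Q)$; this is the construction used in the rigid case \cite{Hai,BLV}. The map
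\[
\Hom(Q,M)\ot_R\Hom(Q,Q\ot Z)\longrightarrow\Hom(Q,M\ot Z)
\]
is invertible for $M=Q$, and hence for all $M$ by right exactness. Taking $M=Q\ot X$ shows that $U$ is strong monoidal. It therefore preserves duals. For projective $X$, it follows that the comparators are invertible and that $UX$ is projective on both sides. So Lemma~\ref{lem:monad} applies.

Conversely, let a flat Hopf algebroid over a finite-dimensional algebra $R$ realize $\cC$. Its forgetful functor $U$ is represented by the free module on $R\ot_kR$. This module is compact because $U$ preserves colimits, so it lies in $\cC$. Hence $UP$ is finite-dimensional for every projective $P\in\cC$. Being flat, $UP$ is finitely generated projective on both sides, and so it has both duals in $\Bim(R)$. An object $P$ has both duals exactly when the canonical morphisms $P\ot(1/P)\to P/P$ and $(P\bs1)\ot P\to P\bs P$ are invertible. The functor $U$ is strong monoidal, conservative, and closed by \ref{H2}. It therefore reflects this property.
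\end{proof}

\section{Applications}\label{sec:appl}

We begin with the converse of the lifting theorem \cite[Thm.~A]{De}. It shows that a single kind of target suffices to produce all Hom-finite GV-categories.

\begin{corollary}
Let $\cC$ be a small Hom-finite closed monoidal category. An object $K$ is dualizing if and only if there is a conservative, closed, strong monoidal functor $U\colon\cC\to\Bim(R)$ with locally finite values and $UK\cong R^*_\sigma$, for some $R$ and $\sigma$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:GV}. For sufficiency we argue as in \cite[\S5]{De}. The functor $U$ takes the canonical morphisms $X\to D'DX$ and $X\to DD'X$ to the canonical map $UX\to(UX)^{**}$. This map is invertible because $UX$ is locally finite, and $U$ is conservative.
\end{proof}

Linearity is no restriction in Theorems~\ref{thm:closed} and~\ref{thm:GV}.

\begin{corollary}\label{cor:sets}
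Let $\cC$ be a small closed monoidal category, not assumed linear. There is a closed strong monoidal functor $U\colon\cC\to\Bim(R)$ that maps the set of morphisms $X\to Y$ bijectively onto a basis of $\Hom(UX,UY)$, for all $X$ and $Y$. If $(\cC,K)$ is a GV-category with finite hom sets, then $U$ can be chosen with locally finite values and $UK\cong R^*_\sigma$.
\end{corollary}

\begin{proof}
Replace each hom set by the vector space that it spans. The result is closed monoidal with the same internal homs, and $K$ remains dualizing. Apply Theorem~\ref{thm:closed} or Theorem~\ref{thm:GV}.
\end{proof}

\begin{example}[Full completeness for the Lambek calculus]
Morphisms of the free closed monoidal category on a set of atoms are equivalence classes of derivations in the Lambek calculus with unit \cite{La}. By Corollary~\ref{cor:sets}, there is a single assignment of bimodules to the atoms with the following properties. A sequent is derivable if and only if there is a nonzero bimodule map between the interpretations of its two sides. Two derivations are equivalent if and only if they give the same map. Every bimodule map between interpretations of formulas is a linear combination of derivations.
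\end{example}

\begin{example}[Ordered monoids]
A GV-category whose underlying category is a poset is an involutive residuated monoid. Girard quantales are examples. By Corollary~\ref{cor:sets}, its elements can be represented by locally finite bimodules $M_x$ with $M_{xy}\cong M_x\ot_RM_y$. Negation becomes the twisted linear dual, and $x\le y$ holds exactly when $\Hom(M_x,M_y)\ne0$.
\end{example}

\begin{example}[Vertex operator algebras]
Suitable module categories of a vertex operator algebra are GV-categories, with duality given by contragredient modules \cite{ALSW}. When such a category is Hom-finite, Theorem~\ref{thm:GV} turns fusion into the tensor product of bimodules and contragredients into twisted linear duals. When it is finite, Theorem~\ref{thm:Hopf} reduces the existence of a flat Hopf algebroid with the same modules to the fusion rules of the projective modules.
\end{example}

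Lemma~\ref{lem:proj} and Theorem~\ref{thm:Hopf} give the following extension of the reconstruction theorem for fusion categories.

\begin{corollary}\label{cor:ss}
Every finite GV-category with exact tensor product, and in particular every finite semisimple GV-category, is the category of locally finite modules over a flat Hopf algebroid with locally finite base.
\end{corollary}

\begin{example}[An infinite base is needed]\label{ex:nil}
Let $\cC$ be semisimple with simple objects $1$ and $x$, both with endomorphism algebra $k$, and with $x\ot x=0$. Then $K=x$ is dualizing, with $D1=x$ and $Dx=1$. By Corollary~\ref{cor:ss}, $\cC$ is realized by a flat Hopf algebroid. The object $x$ has no dual, since $x\ot Y\ot x=0$ for all $Y$. By Theorem~\ref{thm:Hopf}, the base cannot be finite-dimensional.

This example also shows why the action of $\cC$ on itself does not suffice. That action gives $R=k\times k$ and a one-dimensional bimodule $Ux$. So $Ux/Ux$ is one-dimensional, whereas $U(x/x)=R$ is two-dimensional.
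\end{example}

\begin{example}[The criterion can fail]
Let $\cN=\cN_0\times\cN_1\times\cN_2$, where $\cN_0$ and $\cN_1$ are finite-dimensional vector spaces and $\cN_2$ is the category of finite-dimensional $k[\varepsilon]/(\varepsilon^2)$-modules. Let $\cN_0$ act by scalars. Define the product of two objects of $\cN_1$ to be their tensor product, placed in $\cN_2$ with $\varepsilon$ acting as zero. All other products vanish. This is a finite symmetric closed monoidal category.

The product $\cN\times\cN^{\mathrm{op}}$ is then a finite symmetric GV-category containing $\cN\times0$ as a monoidal subcategory \cite[Prop.~10]{HS}. The simple object of $\cN_1$ is projective in it, but its tensor square is not. By Theorem~\ref{thm:Hopf}, no flat bialgebroid realizes this GV-category.
\end{example}

\appendix

\section{Proofs}\label{app}

\subsection{Witnesses}\label{app:witness}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
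We use right witnesses for the tensor product, right flatness and the first comparator. Left flatness and the second comparator follow by passing to $\bA^{\mathrm{op}}$.

\emph{Tensor product.} Fix vertices $a$ and $c$. A witness over $\{c\}$ and \eqref{W1} show that $(UX\ot_RUZ)(a,c)\to\bA_{X\ot Z}(a,c)$ is surjective. Let $\sum_iu_i\ot v_i$ lie in the kernel, with $u_i\in\bA_X(a,c_i)$ and $v_i\in\bA_Z(c_i,c)$. Choose a witness $x\in\bA_X(a,b)$ over a finite set containing $c$ and all $c_i$. By \eqref{W1}, $u_i=xr_i$ with $r_i\in R(b,c_i)$. Then
\[
\sum_iu_i\ot v_i=x\ot\sum_ir_iv_i\qquad\text{and}\qquad x\sum_ir_iv_i=0.
\]
By \eqref{W1} at $c$, we get $\sum_ir_iv_i=0$. So the kernel is zero.

\emph{Flatness.} For $Z=1$, the same argument shows that every relation $\sum_iu_is_i=0$ with $s_i\in R(c_i,c)$ satisfies $u_i=xr_i$ and $\sum_ir_is_i=0$. This is the equational criterion for flatness of the right module $1_aUX$.

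\emph{Comparator.} Consider
\[
\tau\colon\bA_{Z/X}(c,a)\longrightarrow\Hom_R(1_aUX,1_cUZ),\qquad\tau(w)(u)=\ev_*(wu).
\]
Choose a witness $x\in\bA_X(a,b)$ over $\{c\}$. By \eqref{W2}, the map $w\mapsto\tau(w)(x)$ is a bijection onto $\bA_Z(c,b)$. It therefore suffices to show that a module map $f$ with $f(x)=0$ vanishes.

Let $u\in\bA_X(a,d)$, and choose a second witness $x'\in\bA_X(a,b')$ over $\{b,c,d\}$. By \eqref{W2} for $x'$, there is $w'$ with $f(x')=\tau(w')(x')$. By \eqref{W1} for $x'$, we have $x=x'r$ and $u=x's$ with $r,s\in R$. Hence $\tau(w')(x)=f(x)=0$, so $w'=0$ by \eqref{W2} for $x$. It follows that $f(u)=\tau(w')(x')s=0$.
\end{proof}

\subsection{Translates}\label{app:translate}

\begin{proof}[Proof of Lemma~\ref{lem:translate}]
Abbreviate $T=(X\ot Z)/Y$, $T'=(Y\ot Z')/W$ and $T''=(W\ot Z'')/V$. Both $\mu\circ(\mu\ot\id)$ and $\mu\circ(\id\ot\mu)$ are the transpose of three successive evaluations,
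\[
T\ot T'\ot T''\ot V\to T\ot T'\ot W\ot Z''\to T\ot Y\ot Z'\ot Z''\to X\ot Z\ot Z'\ot Z''.
\]
Both $\mu\circ(\eta_X\ot\id)$ and $\mu\circ(\id\ot\eta_Y)$ are the transpose of $\ev\colon T\ot Y\to X\ot Z$, and hence equal $\id_T$. Since $\mu$ is natural in $Z$ and $Z'$, it follows that $\bA^+$ is a graded category. For $X=Y=W=1$ the morphism $\mu$ is the identity, so $\bA$ is a full subcategory.

Let $b=(a,X)$, and put
\[
x=(\eta_X)_*1_a\in\bA_{X/X}(a,a)=\bA^+_X\big((a,1),b\big).
\]
For a vertex $(c,1)$, the source and target of \eqref{W1} both equal $\bA_{X\ot Z}(a,c)$. The map is induced by
\[
X\ot Z\xrightarrow{\ \eta_X\ot\id\ }(X/X)\ot X\ot Z\xrightarrow{\ \ev\ot Z\ }X\ot Z,
\]
which is the identity. The source and target of \eqref{W2} both equal $\bA_{Z/X}(c,a)$. The map is induced by the unit $Z/X\to((Z/X)\ot X)/X$ of the adjunction, followed by $\ev/X$. This is the identity by a triangle identity. The statements about ${}^+\bA$ follow by reversing products.
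\end{proof}

\subsection{The repetitive category}\label{app:hat}

\begin{proof}[Proof of Lemma~\ref{lem:perfect}]
The actions \eqref{eq:actions} are natural in all degrees, because $\rho$ and the products of $\bA$ are natural. They are unital by \eqref{eq:rot}. Let $u,u_1,u_2$ act from the left, and let $u',u_1',u_2'$, of degrees $GY,GY_1,GY_2$, act from the right. Then
\begin{align*}
\big(u_1(u_2\xi)\big)_h(v)&=\xi_h(vu_1u_2)=\big((u_1u_2)\xi\big)_h(v),\\
\big((u\xi)u'\big)_h(v)&=\xi_{\rho_Yh}(u'vu)=\big(u(\xi u')\big)_h(v),\\
\big((\xi u'_1)u'_2\big)_h(v)&=\xi_{\rho_{Y_1}\rho_{Y_2}h}(u'_1u'_2v)=\big(\xi(u'_1u'_2)\big)_h(v),
\end{align*}
where the last equality uses \eqref{eq:rot}. Products with two or more factors from $N$ vanish. Since each $G^n$ is monoidal, $\hA$ is a graded category. It is locally finite by \eqref{eq:dual}.

Let $p=(a,n)$ and let $h\colon Y\ot Z\to K$ be perfect. As $G^n$ is a monoidal autoequivalence and $\kappa_n$ is invertible, the pairing
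\[
h_n=\kappa_n\circ G^nh\colon G^nY\ot G^nZ\longrightarrow K
\]
is perfect. There are three cases for $q$.
\begin{itemize}
\item If $q=(c,n)$, then \eqref{eq:form} sends $u\in\bA_{G^nY}(a,c)$ and $\xi\in N_{G^nZ}(c,a)$ to $\xi_{h_n}(u)$.
\item If $q=(c,n+1)$, it sends $\xi\in N_{G^nY}(a,c)$ and $u'\in\bA_{GG^nZ}(c,a)$ to $\xi_{\rho h_n}(u')$.
\item In every other layer, both spaces are zero.
\end{itemize}
The pairings $h_n$ and $\rho h_n$ are perfect. So the first two forms are non-degenerate by \eqref{eq:dual}.
\end{proof}

\subsection{Grothendieck--Verdier functors}\label{app:functor}

\begin{proof}[Proof of Lemma~\ref{lem:functor}]
We write $G$ and $\rho$ in both categories, and $\kappa'$, $\kappa'_n$ for the isomorphisms of Remark~\ref{rem:rotation} in $\cD$. For $h\colon X_1\ot\dots\ot X_m\to K$, put
\[
[h]=\upsilon\circ Fh\circ\varphi^m\colon FX_1\ot\dots\ot FX_m\longrightarrow K',
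\]
where $\varphi^m$ is the iterated multiplication of $F$. Below, $\rho$ without an index rotates the last factor.

\emph{Step 1: $F$ commutes with $G$.} For $h=\ev\colon DY\ot Y\to K$, the pairings $[\rho h]$ and $\rho[h]$ are both perfect. So there is a unique isomorphism $\theta_Y\colon FGY\to GFY$ with
\begin{equation}\label{eq:theta}
[\rho h]=\rho[h]\circ(\theta_Y\ot\id).
\end{equation}
By naturality in $W$, this equation holds for every $h\colon W\ot Y\to K$. Precomposing with $\varphi^{m-1}$ extends it to any number $m\ge1$ of factors, the last of which is $Y$.

Two morphisms into $GFY$ agree as soon as their composites with $\rho[h]$ agree for one perfect $h\colon W\ot Y\to K$. We use this test three times. First, applying \eqref{eq:theta} to $h$ and to $h\circ(W\ot f)$ shows that $\theta$ is natural. Second, let $h$ be a perfect pairing of $W$ with $Y\ot Y'$. Using \eqref{eq:rot}, and \eqref{eq:theta} twice with three factors, we get
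\[
[\rho_{Y\ot Y'}h]=\rho_{FY\ot FY'}[h]\circ(\theta_Y\ot\theta_{Y'}\ot\id)
\]
on $FGY\ot FGY'\ot FW$. Comparison with \eqref{eq:theta} for the single factor $Y\ot Y'$ gives $\theta_{Y\ot Y'}\circ\varphi^2=G\varphi^2\circ(\theta_Y\ot\theta_{Y'})$. Third, \eqref{eq:theta} for $Y=1$ and $\rho_1=\id$ give $\theta_1\circ\varphi^0=G\varphi^0$. So $\theta$ is monoidal.

The rules $\theta^0=\id$ and $\theta^{n+1}=G\theta^n\circ\theta_{G^n}$ define monoidal isomorphisms $\theta^n\colon FG^n\to G^nF$ for all $n\in\mathbb Z$. For $m=1$ and $h=\id_K$, equation \eqref{eq:theta} reads $\upsilon\circ F\kappa=\kappa'\circ G\upsilon\circ\theta_K$. By this and the naturality of $\theta$, the equation
\begin{equation}\label{eq:kappa}
\upsilon\circ F\kappa_n=\kappa'_n\circ G^n\upsilon\circ\theta^n_K
\end{equation}
holds for $n+1$ if and only if it holds for $n$. It holds for $n=0$, and hence for all $n$.

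\emph{Step 2: $F$ commutes with Construction~\ref{con:dual}.} Let $N'$ be the dual of $\bB$ and $N$ the dual of $F^*\bB$. Define
\[
N'_{FZ}(a,c)\longrightarrow N_Z(a,c),\qquad\xi\longmapsto\bar\xi,\qquad\bar\xi_h=\xi_{[h]}.
\]
This map is natural in $Z$. It is bijective by \eqref{eq:dual}, since $[h]$ is perfect when $h$ is. For $u\in\bB_{FX}(a',a)$ and $u'\in\bB_{FGY}(c,c')$ we claim that
\[
\overline{\varphi^2_*(u\xi)}=u\bar\xi,\qquad\overline{\varphi^2_*(\xi\cdot\theta_*u')}=\bar\xi u'.
\]
Evaluate at a pairing $h$ and an element $v$, and form $[h]$ with three factors. Both sides of the first equation give $\xi_{[h]}(vu)$. The two sides of the second give $\xi_{\rho[h]\circ(\theta\ot\id)}(u'v)$ and $\xi_{[\rho h]}(u'v)$. These agree by \eqref{eq:theta}.

\emph{Step 3: the isomorphism.} Define $F^*\hB\to\widehat{F^*\bB}$ by $(\theta^n)^{-1}_*$ within layer $n$. From layer $n$ to layer $n+1$, use $(\theta^n)^{-1}_*$ followed by $\xi\mapsto\bar\xi$. By Steps~1 and~2, this is an isomorphism of graded categories. Let $\omega\in N'_{G^nFK}(a,a)$. The form $t$ takes the image of $\omega$ to $\omega_g(1_a)$, where $g=\upsilon\circ F\kappa_n\circ(\theta^n_K)^{-1}$. By \eqref{eq:kappa}, $g=\kappa'_n\circ G^n\upsilon$. So this value is $t'(\upsilon_*\omega)$.
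\end{proof}

\subsection{Hopf algebroids}\label{app:Hopf}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
The functors $D$ and $D'$ are exact antiequivalences, and homs from projective objects detect exactness. For projective $P$ and $P'$,
\[
\Hom(P'\ot P,DZ)\cong\Hom(P',D(P\ot Z)),
\]
naturally in $Z$. So $P'\ot P$ is projective for all $P'$ if and only if $P\ot{-}$ is exact. The remaining claims follow from
\begin{gather*}
\Hom(P',D'(Z\ot P))\cong\Hom(P\ot P',D'Z),\\
\Hom(P',Z/P)\cong\Hom(P'\ot P,Z),\qquad\Hom(P',P\bs Z)\cong\Hom(P\ot P',Z).\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monad}]
As functors of $X$, both $UX\ot_RUZ$ and $U(X\ot Z)$ are right exact. The sources and targets of the two comparators take cokernels in $X$ to kernels. Using a projective presentation of $X$, we see that $U$ is strong monoidal and closed.

Write $\Ind\cC=\Lambda\text{-Mod}$. Each exact functor $Z\mapsto\bA_Z(a,b)$ is represented by a projective object $P_{ab}\in\cC$. The extension $\bar U$ of $U$ by filtered colimits has components $\bar UM(a,b)=\Hom(P_{ab},M)$. It is strong monoidal and preserves all limits and colimits. Since $U$ is faithful, every indecomposable projective object is a summand of some $P_{ab}$. Hence $\bar U$ is conservative, and $\bar UM$ is locally finite if and only if $M\in\cC$.

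Both categories are locally presentable, so $\bar U$ has a left adjoint $L$ and a right adjoint. By Beck's theorem it is monadic. By \ref{H1}, $T=\bar UL$ is a bimonad whose module category is monoidally equivalent to $\Ind\cC$. As a composite of left adjoints, $T$ has a right adjoint.

Consider the comparator $\bar U(N/M)\to\bar UN/\bar UM$. Both sides take colimits in $M$ to limits, and both preserve limits in $N$. Every $\Lambda$-module is the cokernel of a map between direct sums of copies of $\Lambda$. It is also the kernel of a map between products of copies of $\Lambda^*$. So it suffices to treat $M=\Lambda$ and $N=\Lambda^*$. These lie in $\cC$, where the comparator is invertible. The other comparator is treated in the same way. By \ref{H2}, $T$ is a Hopf monad.

Finally, every projective $\Lambda$-module is a direct sum of projective objects of $\cC$. Its image under $\bar U$ is therefore flat on both sides, and $T$ is flat.
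\end{proof}

\end{document}
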